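\documentclass[twoside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\FB}{\mathbf{B}}
\newcommand{\FM}{\mathbf{M}}
\newcommand{\FP}{\mathbf{P}}
\newcommand{\FL}{\mathbf{L}}
\newcommand{\FI}{\mathbf{I}}
\newcommand{\sM}{\sqrt{\mathbf{M}}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\na}{\nabla}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
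\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\tri}{|\!|\!|}

\begin{document}
\title{\bf Stability and Optimal Time Decay of the Vlasov-Poisson-Boltzmann
System in $\R^3$\\ with a Large Background Density}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the hard-sphere Vlasov-Poisson-Boltzmann system for one species in
$\R^3$ with no smallness assumption on the background density $\bar\rho$. The
stationary state is shown to be asymptotically stable for every H\"older
continuous background lying between two positive constants. If
$\bar\rho-1\in L^r$ for some $r<3/2$, perturbations decay at the rates $t^{-1/4}$
and $t^{-3/4}$ that Duan and Strain found for $\bar\rho\equiv1$, and these rates
are sharp. On the other hand, their theorem does not extend as it stands.
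Stability in $H^N$ can fail when $\bar\rho-1$ is smooth and compactly supported,
and under the sole condition $\bar\rho\to1$ there is no uniform rate of decay at
all. The proofs combine a fractional Sobolev estimate of small order, velocity
averaging, and a low-frequency comparison with the constant-background semigroup.
\end{abstract}

\tableofcontents

\section{Introduction}

Consider charged particles that move in $\R^3$ against a fixed background
$\bar\rho(x)$ of opposite charge and collide as hard spheres. Their density
$f=f(t,x,\xi)\ge0$ obeys the Vlasov-Poisson-Boltzmann (VPB) system
\begin{equation}\label{VPB}
\pa_tf+\xi\cdot\na_xf+\na_x\Phi\cdot\na_\xi f=Q(f,f),\qquad
\De_x\Phi=\int_{\R^3}f\,d\xi-\bar\rho(x),\qquad f|_{t=0}=f_0.
\end{equation}
Here
\[
Q(f,g)=\int_{\R^3\times S^2}\mathfrak b\,(f'g_*'-fg_*)\,d\om d\xi_*,\qquad
\mathfrak b=|(\xi-\xi_*)\cdot\om|,
\]
with the post-collisional velocities $\xi'=\xi-[(\xi-\xi_*)\cdot\om]\om$ and
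$\xi_*'=\xi+\xi_*-\xi'$. Let $\FM=(2\pi)^{-3/2}e^{-|\xi|^2/2}$. The pair
$(n\FM,\phi)$ is stationary when
\begin{equation}\label{stat}
n=e^\phi,\qquad \De\phi=e^\phi-\bar\rho.
\end{equation}
Every bounded, uniformly H\"older continuous $\bar\rho$ with $\inf\bar\rho>0$ has
a solution $\phi\in W^{2,\infty}$; see Proposition \ref{p.stat}. We write
\[
f=n\FM+\sM u,\qquad \na\Phi=\na\phi+E,\qquad E=\na\De^{-1}\rho,\qquad
\rho=\int_{\R^3}\sM u\,d\xi.
\]

For $\bar\rho\equiv1$ and $u_0$ small in $H^N\cap Z_1$ and in a weighted $L^2$
space, where $N\ge4$ and $Z_1=L^2_\xi(L^1_x)$, Duan and Strain \cite{DS} proved
that $\|u(t)\|_{H^N}$ decays like $t^{-1/4}$, and like $t^{-3/4}$ if
$\rho_0\equiv0$. For the high-order energy they obtained $t^{-3/4+\eps}$. They pose
the system for backgrounds that tend to a constant, and specialize to
$\bar\rho\equiv1$ for simplicity. This paper treats general backgrounds.

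With $w=(1+|\xi|^2)^{1/2}$, $p>7$ and $s=7/p$, set
\[
\|u\|_\CH^2=\|u\|^2+\|E\|^2,\qquad \|u\|_{X_m}=\|w^mu\|_{W^{s,p}(\R^6)},\qquad
\|u\|_X=\|u\|_{X_2}+\|E\|_{L^p}.
\]
The remaining notation is collected at the end of this section.

\begin{theorem}\label{t.stab}
Let $\phi\in W^{2,\infty}(\R^3)$ solve \eqref{stat}. There is $p_0>7$ such that for
each $p\ge p_0$ there are $\de,C>0$ with the following property. If $f_0\ge0$,
$w^2u_0\in W^{1,p}$ and $\|u_0\|_\CH+\|u_0\|_X\le\de$, then \eqref{VPB} has a unique
global solution with $u\in C([0,\infty);X)$ and
$w^2u\in L^\infty_{loc}([0,\infty);W^{1,p})$. It satisfies $f\ge0$,
\begin{equation}\label{stab}
\sup_{t\ge0}\|u(t)\|_X\le C(\|u_0\|_\CH+\|u_0\|_X),\qquad
\lim_{t\to\infty}\big(\|u(t)\|_{L^\infty}+\|E(t)\|_{L^\infty}\big)=0.
\end{equation}
\end{theorem}

Let $e^{t\FB}$ be the semigroup of the linearized system with the
\emph{constant} background $\bar\rho\equiv1$.

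\begin{theorem}\label{t.dec}
Assume in addition that $\phi,\na\phi\in L^r$ for some $1\le r<3/2$, which holds for
the solution of Proposition \ref{p.stat} when $\bar\rho-1\in L^r$. There is
$\eps=\eps(r)>0$ such that, if $\de$ is small enough,
\begin{equation}\label{comp}
\|u(t)-e^{t\FB}u_0\|_\CH\le C\|u_0\|_\CH(1+t)^{-\eps}.
\end{equation}
If $u_0\in Z_1$, with a norm of any size, then
\begin{align}
\|u(t)\|_\CH&\le C\|u_0\|_{L^2\cap Z_1}(1+t)^{-1/4},\label{dec1}\\
\|\{\FI-\FP_1\}u(t)\|+\|\FP_1u(t)\|_*&\le C\|u_0\|_{L^2\cap Z_1}(1+t)^{-3/4},\label{dec2}\\
\|u(t)\|_X&\le C\|u_0\|_{X\cap L^2\cap Z_1}(1+t)^{-3/4}.\label{dec3}
\end{align}
More can be said in two cases.

\smallskip\noindent
Case 1. If $\rho_0\equiv0$, the three exponents become $3/4$, $5/4$ and $5/4$. The
first of these cannot be increased.

\smallskip\noindent
Case 2. If $\mathcal Q=\int\rho_0\,dx\ne0$, then
$\|u(t)-e^{t\FB}u_0\|_\CH=O(t^{-1/4-\eps})$ and
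\begin{equation}\label{two}
C_*^{-1}|\mathcal Q|\le\liminf_{t\to\infty}t^{1/4}\|u(t)\|_\CH
\le\limsup_{t\to\infty}t^{1/4}\|u(t)\|_\CH\le C_*|\mathcal Q|,
\end{equation}
where $C_*$ is an absolute constant, independent of the background.
\end{theorem}

One would like to have these estimates in $H^N$, and for every background that
tends to $1$. Neither is possible. All solutions below are those of Theorem
\ref{t.stab}.

\begin{theorem}\label{t.neg}
(i) There is a background with $\bar\rho-1\in C_c^\infty$, as small as we please in
$L^\infty$, whose stationary state is unstable in $H^N$ for every $N\ge2$. That is,
there are data $u_0\in C_c^\infty$, arbitrarily small in $H^N\cap Z_1$, with
$\sup_t\|u(t)\|_{H^N}\ge1$.

(ii) Let $h(t)>0$ tend to $0$ as $t\to\infty$. There is a smooth background with
$\bar\rho\to1$ at infinity, as close to $1$ as we please in any given $C^m$ norm,
for which no estimate
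\[
\|u(t)\|\le Ch(t)\|u_0\|_{H^N\cap Z_1}\qquad(t\ge0)
\]
holds for all small $u_0\in C_c^\infty$ with $\rho_0\equiv0$, whatever $C$ and $N$.

(iii) For every $r>3/2$ there is a smooth positive background with
$\bar\rho-1,\phi,\na\phi\in L^r$ for which \eqref{comp} fails, even with
$(1+t)^{-\eps}$ replaced by any function tending to $0$.
\end{theorem}

\begin{remark}
Theorem \ref{t.stab} covers, for example, periodic backgrounds of large amplitude.
No derivative of $u_0$ has to be small, and data for which $w^2u_0$ is small in
$H^4$ and $E_0$ is small in $L^2$ are admissible. For $\bar\rho\equiv1$ our argument
also gives the $H^N$ estimates of \cite{DS} with $\eps=0$ and without smallness in
$Z_1$; see Remark \ref{r.HN}.
\end{remark}

\begin{remark}
One range is left open. We do not know whether the upper bound \eqref{dec1} holds for
backgrounds with tails $|x|^{-\theta}$, $0<\theta\le2$. The backgrounds in (ii)
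converge more slowly than these, and (iii) concerns only the comparison with
$e^{t\FB}$. We do not claim that \eqref{dec3} is optimal.
\end{remark}

The perturbation theory of the VPB system began with Guo \cite{G02} on the torus. In
$\R^3$, Duan and Yang \cite{DY} proved stability in $H^N$ when
$\langle x\rangle^2(\bar\rho-1)$ is small together with $N+1$ derivatives. After
\cite{DS}, Li, Yang and Zhong \cite{LYZ} described the spectrum for constant
$\bar\rho$. They proved lower bounds, and obtained the rate $t^{-3/4}$ without loss
for the density and the microscopic part. Duan, Ni and Yang \cite{DNY} recently proved
stability and decay in Besov norms under a small external force, and observed that
this includes small smooth variations of the background. Chen and Jin \cite{CJ} treat
a small potential in a convex domain. We know of no earlier result for \eqref{VPB} in
$\R^3$ with a large background.

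Large potentials have been handled in other models. Kim \cite{K} proved $L^\infty$
stability for the Boltzmann equation on the torus, without a self-consistent field,
and pointed out that derivatives may grow; see also \cite{WW}. Large doping profiles
were allowed by Guo and Strauss \cite{GS} for a fluid model in a bounded domain. For
the Navier-Stokes-Poisson system in $\R^3$, Tan, Wang and Wang \cite{TWW} proved
global existence for large profiles and decay for nearly flat ones.

Our proof rests on two observations. First, collisions beat the stretching of the
characteristic flow in $W^{s,p}$ when $s+6/p$ is small, while $sp>6$ still makes $E$
Lipschitz. Second, when $r<3/2$ the background is a subcritical perturbation at low
frequency, so its size does not matter. Several ingredients are borrowed. Closing a
strong norm with the entropy is due to Guo \cite{G10}, the compactness argument for
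convergence goes back to \cite{DD}, and $W^{1,p}$ regularity was used for uniqueness
in \cite{CKL}. The free energy and its cubic correction follow \cite{G04,DY,DS}.
Related corrections of the energy mode appear in \cite{DNY,TXZ}, and the comparison
with a linear flow is in the spirit of Wiegner \cite{W}. Theorem \ref{t.neg}(ii) uses
surface plasma waves on a cone, which carry energy to infinity exponentially fast.
These modes are known from sign-changing transmission problems \cite{BCC,HP}.

Section \ref{s.mm} sets up the equations and reduces Theorem \ref{t.dec} to a
proposition. Section \ref{s.lin} contains two linear estimates, which are applied to
the nonlinear system in Section \ref{s.non}. Theorem \ref{t.neg} is proved in Section
\ref{s.neg}. The appendix constructs stationary states and local solutions.

\medskip\noindent{\bf Notations.}
The positive constants $C$ and $\la$ may depend on $\phi$, $p$ and $r$. We write
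$\|\cdot\|$ for the norm of $L^2_x$ or $L^2_{x,\xi}$, $|\cdot|_p$ for that of
$L^p_\xi$, and $\langle\cdot,\cdot\rangle$ for the $L^2_\xi$ product. The space $Y$ has
norm $|wg|_2+|\na_\xi g|_2$, and $Y'$ is its dual. We put $\tn=\na_\xi-\xi/2$.
The operator $\FP$ projects orthogonally onto
$\CN={\rm span}\{1,\xi_j,|\xi|^2\}\sM$, and
\[
\FP_0u=\rho\sM,\qquad \FP_1=\FP-\FP_0,\qquad u^\perp=\{\FI-\FP\}u.
\]
A hat denotes the unitary Fourier transform in $x$, $\Pi_R$ is the projection onto
$|k|\le1/R$, and $g^\flat=\Pi_1g$. For $g\in L^2$, scalar or $L^2_\xi$-valued, let
$\|g\|_*=\|\na_x(1-\De_x)^{-1/2}g\|$. By the Sobolev and H\"older inequalities,
\begin{equation}\label{star}
\|g^\flat\|_{L^6_x\cap L^\infty_x}+\|\na_xg^\flat\|+\|g-g^\flat\|\le C\|g\|_*,\qquad
\|Vg\|\le C\|V\|_{L^3_x\cap L^\infty_x}\|g\|_*.
\end{equation}
Solutions are distributional, and on compact time intervals they are required to
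satisfy $u\in C_t\CH$ and $w^{1/2}u\in L^2_{t,x,\xi}$. All force fields will be
Lipschitz in $x$, so the chain rule may be used along characteristics.

\section{Macro-micro decomposition}\label{s.mm}

Let $\Ga(g,h)=\FM^{-1/2}Q(\sM g,\sM h)$ and
$\FL g=\Ga(\sM,g)+\Ga(g,\sM)=-\nu g+Kg$. Then \eqref{VPB} becomes
\begin{equation}\label{eq}
\pa_tu+\xi\cdot\na_xu+\na\phi\cdot\tn u-nE\cdot\xi\sM=n\FL u+\CG,\qquad
\CG=\Ga(u,u)-E\cdot\tn u.
\end{equation}
We recall from \cite{CIP} that $\nu\sim w$ is smooth with bounded gradient, that
$\FP\Ga(u,u)=0$, and that $-\langle\FL g,g\rangle\ge\la|w^{1/2}g^\perp|_2^2$.
Since $sp=7$, the Sobolev and Calder\'on-Zygmund inequalities give
\begin{equation}\label{emb}
\|w^2u\|_{C^{1/p}}+\sup_x\big(|w^2u|_p+|w^{1/2}u|_2\big)+\|E\|_{W^{1+s,p}}
+\|E\|_{W^{1,\infty}}\le C\|u\|_X.
\end{equation}

\begin{lemma}\label{l.col}
For $1<p<\infty$ and $m\ge0$,
\begin{align}
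|w^{m+1}Kg|_p+|w^m\na_\xi Kg|_p&\le C|w^mg|_p,\label{Kest}\\
|w^{m-1}\Ga(g,h)|_p&\le C(|w^mg|_p|h|_p+|g|_p|w^mh|_p).\label{Gest}
\end{align}
Both estimates hold for the gain and loss parts separately. For $p>7$ and $m\ge2$,
\begin{equation}\label{GX}
\|\Ga(g,h)\|_{X_{m-1}}\le C(\|g\|_{X_m}\|h\|_{X_2}+\|g\|_{X_2}\|h\|_{X_m}).
\end{equation}
\end{lemma}

\begin{proof}
By the explicit formula for the kernel $K(\xi,\eta)$ in \cite{CIP}, for $j=0,1$,
\[
|\na_\xi^jK(\xi,\eta)|\le\frac{Cw(\xi)^j}{|\xi-\eta|^{1+j}}
\exp\Big(-\la|\xi-\eta|^2-\la\frac{(|\xi|^2-|\eta|^2)^2}{|\xi-\eta|^2}\Big).
\]
In polar coordinates about either variable, the angular integral gains a factor
$w^{-1}$. Schur's test gives \eqref{Kest}.

Next, $\Ga(g,h)=\int\mathfrak b\,\FM_*^{1/2}(g'h_*'-gh_*)$. By H\"older's inequality the
loss part is at most $Cw|g||h|_p$, and the gain part is at most
$Cw(\int|g'h_*'|^pd\om d\xi_*)^{1/p}$. Since $w(\xi)\le w(\xi')+w(\xi_*')$, the
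pre-post collisional change of variables gives \eqref{Gest}.

The integral commutes with simultaneous translations of $g$, $h$ and $\sM$. Hence a
finite difference of $\Ga(g,h)$ in $(x,\xi)$ is a sum of three terms, with the
difference falling on one of these factors. Apply the preceding bound to each term,
taking the supremum in $x$ on an undifferenced factor by
$\sup_x|w^mg|_p\le C\|g\|_{X_m}$. This proves \eqref{GX}.
\end{proof}

In particular,
\begin{equation}\label{GY}
|\Ga(g,h)|_{Y'}\le C|g|_2|h|_2,\qquad |\tn g|_{Y'}+|\FL g|_{Y'}\le C|g|_2.
\end{equation}
Let $J=\langle\xi\sM,u\rangle$ and $\Sigma=\langle\xi\otimes\xi\sM,u\rangle$. Mass and
momentum obey
\begin{equation}\label{cons}
\pa_tE=-\na\De^{-1}\na\cdot J,\qquad \pa_tJ+\na\cdot\Sigma=nE+\rho(\na\phi+E).
\end{equation}
Define $a,b,c$ by $\FP(u/n)=\{a+b\cdot\xi+\frac12c(|\xi|^2-3)\}\sM$, and put
\[
A=\big\langle(\xi\otimes\xi-\tfrac13|\xi|^2I)\sM,u/n\big\rangle,\qquad
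B=\tfrac15\big\langle(|\xi|^2-5)\xi\sM,u/n\big\rangle.
\]
Thus $\rho=na$, $J=nb$ and $\Sigma=(\rho+nc)I+nA$. Dividing \eqref{eq} by $n$ and
taking moments, we find
\begin{equation}\label{mom}
\begin{gathered}
\pa_ta+\na\cdot b+\na\phi\cdot b=0,\qquad
\pa_tb+\na a-E+\na c+c\na\phi=\CR,\qquad \pa_tc+\tfrac23\na\cdot b=\CR,\\
\pa_tA_{ij}+\pa_ib_j+\pa_jb_i-\tfrac23\de_{ij}\na\cdot b=\CR,\qquad \pa_tB+\na c=\CR.
\end{gathered}
\end{equation}
Here $\CR$ stands for terms with
$\|\CR\|_{H^{-1}}\le C(\|u^\perp\|+\|\CG\|_{L^2_xY'})$.

Multiplying \eqref{eq} by $u/n$ and using \eqref{cons} gives
\begin{equation}\label{basic}
\frac12\frac d{dt}\big(\|n^{-1/2}u\|^2+\|E\|^2\big)+\la\|w^{1/2}u^\perp\|^2
\le\iint\frac1n\Big(\Ga(u,u)u^\perp+\frac12E\cdot\xi\,u^2\Big)dxd\xi.
\end{equation}
By \eqref{Gest} and \eqref{emb}, the right side is at most
$C\|u\|_X(\|u\|^2+\|w^{1/2}u^\perp\|^2)$. Hence
\begin{equation}\label{finite}
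\sup_{[0,T]}\|u\|_\CH\le2e^{\|\phi\|_\infty}\|u_0\|_\CH\qquad
\text{if $(1+T)\sup_{[0,T]}\|u\|_X$ is small enough.}
\end{equation}

The rates will be deduced from the following statement, which needs no regularity of
$u$. Since $\phi$ and $\na\phi$ are bounded, we may and do assume $r>6/5$.

\begin{proposition}\label{p.main}
Let $\phi\in W^{2,\infty}$ and $\phi,\na\phi\in L^r$ with $6/5<r<3/2$. Put
$\al=\frac3{2r}-1$. There is $\de_1>0$ with the following property. Let $u$ be a global
solution of \eqref{eq} with
\begin{equation}\label{small}
\|u_0\|_\CH+\sup_t\big(\|u\|_{L^\infty_xL^2_\xi}+\|E\|_{W^{1,\infty}}\big)\le\de_1.
\end{equation}
Let $0\le\si\le3/4$ and $N_\si=\sup_t(1+t)^\si\|e^{t\FB}u_0\|_\CH<\infty$. Then
\begin{align}
\|u(t)-e^{t\FB}u_0\|_\CH&\le CN_\si(1+t)^{-\min\{3/4,\,\si+\al/2\}},\label{m1}\\
\|\{\FI-\FP_1\}u(t)\|+\|\FP_1u(t)\|_*&\le CN_\si(1+t)^{-\si-1/2}.\label{m2}
\end{align}
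\end{proposition}

\begin{proof}[Proof of Theorem \ref{t.dec}]
Theorem \ref{t.stab} and \eqref{emb} give \eqref{small}. By \eqref{lin1} below, or by
\cite[Theorem 3.1]{DS}, we have $N_0\le C\|u_0\|_\CH$ and
$N_{1/4}\le C\|u_0\|_{L^2\cap Z_1}$, and $N_{3/4}$ obeys the latter bound when
$\rho_0\equiv0$. This proves all the upper bounds with $\eps=\al/2$; for \eqref{dec3},
insert \eqref{m2} in Lemma \ref{l.X}.

In Case 2, $\|e^{t\FB}\{\FI-\FP_0\}u_0\|_\CH=O(t^{-3/4})$. By Lemma \ref{l.flat}, the
energy density of $e^{t\FB}\FP_0u_0$ at a frequency $|k|\le1$ lies between
\[
|\hat\rho_0|^2|k|^{-2}(1-C|k|^2t)_+\qquad\text{and}\qquad
C|\hat\rho_0|^2|k|^{-2}e^{-\la|k|^2t},
\]
and the frequencies $|k|>1$ decay exponentially. The function $\hat\rho_0$ is bounded
and continuous, with $\hat\rho_0(0)=(2\pi)^{-3/2}\mathcal Q$. Rescaling $k$ by $\sqrt t$
gives \eqref{two}.

For the sharpness in Case 1, take $u_0=\ve g(x/L)(|\xi|^2-3)\sM$ with
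$0\le g\in C_c^\infty$, $L$ large and $\ve$ small. At $t=\la L^2$, \eqref{lin3} and
\eqref{comp} give
$\|u(t)\|_\CH\ge\frac14\|u_0\|\ge C^{-1}t^{-3/4}\|u_0\|_{L^2\cap Z_1}$.
\end{proof}

\begin{remark}\label{r.HN}
Iterating \eqref{m1} from $\si=0$ shows that $\|u(t)\|_\CH=O(t^{-\si})$ \emph{if and
only if} $N_\si<\infty$. Also, for $\bar\rho\equiv1$ the classical solutions of
\cite{DY} satisfy \eqref{small}. The Lyapunov inequalities in \cite[Section 4]{DS} use
only the smallness of $\|u_0\|_{H^N}+\|E_0\|$, and have right sides $C\|u\|_\CH^2$ and
$C\|\na_x\FP u\|^2$. Now
$\|\na_x\FP u\|\le\eta\|\na_x^2\FP u\|+C_\eta\|\FP u\|_*$, and the first term is absorbed
by their dissipation. So \eqref{m1} and \eqref{m2} give the rates of
\cite[Theorem 1.1]{DS} with $\eps=0$ and with $\|u_0\|_{Z_1}$ merely finite.
\end{remark}

\section{The linearized system}\label{s.lin}

We need one estimate at low frequency for the constant background, and one for
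transport in a large force field. The symbol of $\FB$ is
\[
\hat\FB(k)=\FL-ik\cdot\xi-i|k|^{-2}k\cdot\xi\,\FP_0.
\]
Let $(g,h)_k=\langle g,h\rangle+|k|^{-2}\langle\FP_0g,\FP_0h\rangle$, with norm
$|\cdot|_k$, so that $\|u\|_\CH^2=\int|\hat u|_k^2dk$. For this product $\FP$ is
orthogonal, $\hat\FB(k)-\FL$ is skew, and the adjoint of $\hat\FB(k)$ is $\hat\FB(-k)$.

\begin{lemma}\label{l.flat}
Let $\psi(t)=e^{t\hat\FB(k)}h$. Then
\begin{equation}\label{lin1}
|\psi(t)|_k\le Ce^{-\la|k|^2t/(1+|k|^2)}|h|_k.
\end{equation}
If $|k|\le1$, then
\begin{equation}\label{lin2}
|\psi^\perp(t)|_2\le e^{-\la t}|h^\perp|_2+C|k|e^{-\la|k|^2t}|h|_k.
\end{equation}
If moreover $h\in\CN$, then
\begin{equation}\label{lin3}
|\psi^\perp(t)|_Y\le C|k|e^{-\la|k|^2t}|h|_k,\qquad
|\psi(t)|_k^2\ge(1-C|k|^2t)|h|_k^2.
\end{equation}
\end{lemma}

\begin{proof}
Inequality \eqref{lin1} is established in the proof of \cite[Theorem 3.1]{DS}. The
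microscopic part solves
\[
\pa_t\psi^\perp+i\{\FI-\FP\}(k\cdot\xi\psi^\perp)-\FL\psi^\perp
=-i\{\FI-\FP\}(k\cdot\xi\FP\psi),
\]
so coercivity and \eqref{lin1} give \eqref{lin2}. Rewrite this equation as
$\pa_t\psi^\perp+(\nu+ik\cdot\xi)\psi^\perp=S$. By \eqref{Kest},
$|S|_Y\le C(|\psi^\perp|_2+|k||\psi|_2)$. Multiplication by $e^{-(\nu+ik\cdot\xi)t}$ has
norm at most $Ce^{-\la t}$ on $Y$, and Duhamel's formula yields the first bound in
\eqref{lin3}. The second follows from
$\frac d{dt}|\psi|_k^2=2\langle\FL\psi,\psi\rangle\ge-C|\psi^\perp|_Y^2$.
\end{proof}

\begin{lemma}\label{l.tr}
There are $p_0>7$ and $\de_0>0$, depending on $\|\phi\|_{W^{2,\infty}}$, such that for
$p\ge p_0$ the space $X_2$ has an equivalent norm $\tri\cdot\tri$ with the following
property. If $\|E(t)\|_{W^{1,\infty}}\le\de_0$ and
\[
\pa_tu+\xi\cdot\na_xu+(\na\phi+E)\cdot\tn u+n\nu u=S,
\]
then
\begin{equation}\label{tr}
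\frac d{dt}\tri u\tri^p+\la\|u\|_{X_{2+1/p}}^p\le C\|S\|_{X_{1+1/p}}^p.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=(x,\xi)$, $F=\na\phi+E$ and $V=(\xi,F)$. The field $V$ is divergence free, with
Lipschitz constant at most $\La=2+\|\na^2\phi\|_\infty$. Let
$W=n^{-1/2}(A_0^2+|\xi|^2)$ and $g=Wu$. Then
\[
(\pa_t+V\cdot\na_z)g+\mu g=WS,\qquad
\mu=n\nu-\frac12E\cdot\xi-\frac{2F\cdot\xi}{A_0^2+|\xi|^2}.
\]
For $A_0$ large and $\de_0$ small we have $\mu\ge c_0w$ and $|\na_z\mu|\le Cw$, with
$c_0>0$ independent of $p$. Therefore
\begin{equation}\label{tr0}
\frac1p\frac d{dt}\|g\|_{L^p}^p+c_0\|w^{1/p}g\|_{L^p}^p
\le C\|S\|_{X_{1+1/p}}\|w^{1/p}g\|_{L^p}^{p-1}.
\end{equation}
Let $\zeta\ge0$ be a smooth cutoff, equal to $1$ near $0$ and supported in the unit
ball. Since $6+sp=13$, we put $\kappa(y)=|y|^{-13}\zeta(y)$ and
\[
[g]_j^p=\iint w(\xi)^j\kappa(z-z')|g(z)-g(z')|^p\,dzdz'.
\]
The difference $d=g(z)-g(z')$ solves
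\[
\big(\pa_t+V(z)\cdot\na_z+V(z')\cdot\na_{z'}+\mu(z)\big)d
=\big(\mu(z')-\mu(z)\big)g(z')+(WS)(z)-(WS)(z').
\]
Multiply by $\kappa|d|^{p-2}d$ and integrate. We have
$|(V(z)-V(z'))\cdot\na\kappa|\le13\La\kappa+C\mathbf 1_{|z-z'|\le1}$ and
$\int\kappa|y|^pdy<\infty$. Hence
\[
\frac1p\frac d{dt}[g]_0^p+c_0[g]_1^p\le\frac{13\La}p[g]_0^p+C\|g\|_{L^p}^p
+C\big(\|w^{1/p}g\|_{L^p}+\|S\|_{X_{1+1/p}}\big)[g]_1^{p-1}.
\]
For $p\ge p_0=\max\{8,26\La/c_0\}$ the first term on the right is absorbed. Use Young's
inequality and add a large multiple of \eqref{tr0}. This gives \eqref{tr} with
$\tri u\tri^p=[g]_0^p+C_1\|g\|_{L^p}^p$.
\end{proof}

\section{The nonlinear system}\label{s.non}

\subsection{Uniform estimates and stability}

In this subsection $\phi\in W^{2,\infty}$ is arbitrary, and $u$ is a solution in the
class of Theorem \ref{t.stab}. We use the averaging lemma of DiPerna, Lions and Meyer
\cite{DLM} in the following form. For $1<p<\infty$ there is $\theta>0$ such that, if
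$(\pa_t+\xi\cdot\na_x)g=S_0+\na_\xi\cdot S_1$ on $\R\times\R^6$ and
$\psi\in C_c^\infty(\R^3_\xi)$, then
\begin{equation}\label{avg}
\|\langle g,\psi\rangle\|_{L^p_tW^{\theta,p}_x}
\le C_\psi(\|g\|_{L^p}+\|S_0\|_{L^p}+\|S_1\|_{L^p}).
\end{equation}
We may take $\theta<1-s$.

\begin{lemma}\label{l.X}
There are finitely many $\psi_j\in C_c^\infty(\R^3_\xi)$ such that, as long as $\|u\|_X$
stays below a fixed small constant,
\begin{equation}\label{Xest}
\|u(t)\|_X\le Ce^{-\la t}\|u_0\|_X+C\sup_{\tau\le t}e^{-\la(t-\tau)}\mathfrak m(\tau),
\qquad \mathfrak m=\|E\|_*+\sum_j\|\langle u,\psi_j\rangle\|_*.
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{l.tr} with $S=nKu+nE\cdot\xi\sM+\Ga(u,u)$. By \eqref{GX} the last term
is absorbed, so
\begin{equation}\label{X1}
\frac d{dt}\tri u\tri^p+\la\tri u\tri^p\le C\|Ku\|_{X_2}^p+C\|E\|_{W^{s,p}}^p.
\end{equation}
Splitting frequencies and using $p\ge6$, we obtain for every $\eta>0$
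\begin{equation}\label{interp}
\|g\|_{W^{s,p}}\le\eta\|g\|_{W^{s+\theta,p}}+C_\eta\|g\|_*,\qquad
\|E\|_{W^{s,p}}\le\eta\|u\|_{X_2}+C_\eta\|E\|_*.
\end{equation}
Fix an interval $I=[t_0,t_0+1]$ and let $U=\sup_I\|u\|_X$. Gronwall's inequality in
\eqref{X1} gives
\begin{equation}\label{X2}
U\le C\tri u(t_0)\tri+C\sup_I\|E\|_*.
\end{equation}
The same holds on shorter intervals.

By \eqref{Kest} and Rellich's theorem, $K$ is compact from $w^{-2}L^p_\xi$ to
$w^{-2}W^{s,p}_\xi$. So $K=\sum_j\langle\cdot,\psi_j\rangle e_j+K'$, where the sum is
finite, $\psi_j\in C_c^\infty$, and $K'$ has norm at most $\eta$ between these spaces.
Since $K'$ commutes with differences in $x$,
\[
\|Ku\|_{X_2}\le C\eta\|u\|_{X_2}+C_\eta\sum_j\|\langle u,\psi_j\rangle\|_{W^{s,p}}.
\]
Cut $u$ off smoothly to a ball in $\xi$ containing the supports of the $\psi_j$, and in
time to $I$, leaving it unchanged on $I'=[t_0+\tau,t_0+1-\tau]$. By \eqref{eq} and Lemma
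\ref{l.col}, the result solves an equation as in \eqref{avg}, with $g,S_0,S_1$ bounded
by $C_{\eta,\tau}U$ in $L^p_{t,\xi}W^{s,p}_x$. Apply \eqref{avg} to $g$ and to
$g(t,x+y,\xi)-g(t,x,\xi)$, and integrate the $p$-th power of the latter bound against
$|y|^{-3-sp}dy$. We get
\[
\|\langle u,\psi_j\rangle\|_{L^p(I';W^{s+\theta,p})}\le C_{\eta,\tau}U.
\]
The set $I\setminus I'$ contributes at most $C_\eta\tau U^p$ to
$\int_I\|Ku\|_{X_2}^p$. Choose $\tau$ small in terms of $\eta$, and then use
\eqref{interp} with a still smaller parameter. This gives
\[
\int_I\big(\|Ku\|_{X_2}^p+\|E\|_{W^{s,p}}^p\big)dt
\le C\eta^pU^p+C_\eta\sup_I\mathfrak m^p.
\]
Fix $\eta$ small. Then \eqref{X1} and \eqref{X2} imply
$\tri u(t_0+1)\tri\le\kappa_0\tri u(t_0)\tri+C\sup_I\mathfrak m$ with $\kappa_0<1$.
Iteration and \eqref{X2} prove \eqref{Xest}.
\end{proof}

\begin{lemma}\label{l.H}
Let $f\ge0$, $y=f/(n\FM)$ and $H=\iint n\FM(y\ln y-y+1)\,dxd\xi+\frac12\|E\|^2$. Then
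\[
H(t)+\int_0^t\!\!\int\mathfrak b\,\big(\sqrt{f'f_*'}-\sqrt{ff_*}\big)^2
\,d\om d\xi_*d\xi dxd\tau\le H(0)\le C\|u_0\|_\CH^2.
\]
\end{lemma}

\begin{proof}
Let $\be_\ve(1)=0$ and $\be_\ve'(y)=\ln\frac{y+\ve}{1+\ve}$. As $\ve\to0$, $\be_\ve$
increases to $y\ln y-y+1$, which is at most $(y-1)^2$. By the chain rule,
\[
\frac d{dt}\iint n\FM\be_\ve(y)=\iint Q(f,f)\be_\ve'(y)
+\iint E\cdot\xi\,n\FM\big(y\be_\ve'-\be_\ve\big).
\]
We have $|y\be_\ve'-\be_\ve|\le|y-1|$, so the last integral tends to
$\int E\cdot J=-\frac12\frac d{dt}\|E\|^2$. Put $Z=(y+\ve)(y_*+\ve)$. Then
$y'y_*'-yy_*=Z'-Z-\ve(y'+y_*'-y-y_*)$ and $|\be_\ve'|\le C|\ln\ve||y-1|$. After
symmetrization, the collision term therefore equals
\[
-\frac14\int\mathfrak b\,n^2\FM\FM_*(Z'-Z)\ln\frac{Z'}Z
+O\big(\ve|\ln\ve|\,\|w^{1/2}u\|^2\big).
\]
Since $(Z'-Z)\ln(Z'/Z)\ge4(\sqrt{Z'}-\sqrt Z)^2$, Fatou's lemma finishes the proof.
\end{proof}

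\begin{proof}[Proof of Theorem \ref{t.stab}]
Start from the local solution of Proposition \ref{p.loc}. While $\|u\|_X$ is small,
$|u|\le1$. On bounded velocity sets the integrand of $H$ is then at least $\la u^2$, so
$\mathfrak m\le CH^{1/2}\le C\|u_0\|_\CH$. Lemma \ref{l.X} gives the first bound in
\eqref{stab}. A continuity argument and Proposition \ref{p.loc} extend the solution to
all times.

To prove convergence, take $t_j\to\infty$ and any $x_j\in\R^3$, and translate
$(u,E,\phi)$ by $(t_j,x_j)$. By \eqref{emb}, \eqref{eq} and \eqref{cons}, the translates
are bounded and locally equicontinuous. A subsequence converges locally uniformly, with
$\phi$ converging in $C^1_{loc}$. Keep the same letters for the limit. It solves
\eqref{eq}, with $\na\times E=0$ and $\na\cdot E=\rho$. By Lemma \ref{l.H}, it has
bounded $H$ and satisfies $f'f_*'=ff_*$.

For $\de$ small we have $|y-1|\le1/2$ on $|\xi|\le1$. Hence $f$ is a local Maxwellian
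\cite{CIP}, that is,
\[
\ln y=\al_0(t,x)+\be_0(t,x)\cdot\xi+\ga_0(t,x)|\xi|^2.
\]
The coefficients are bounded, and they lie in $L^2_x$ because $H<\infty$. As $Q(f,f)=0$,
\[
\big(\pa_t+\xi\cdot\na_x+(\na\phi+E)\cdot\na_\xi\big)\ln y=E\cdot\xi.
\]
The cubic terms give $\na\ga_0=0$, so $\ga_0=0$. The quadratic terms then show that the
symmetric gradient of $\be_0$ vanishes, so $\be_0=0$. The linear terms give
$E=\na\al_0$, whence $\De\al_0=n(e^{\al_0}-1)$ with $\al_0\in H^1$. Multiplying by
$\al_0$ yields $\al_0=0$. Thus every limit is zero. Since $w^2u$ is bounded, the
convergence is uniform in $\xi$, and \eqref{stab} follows.
\end{proof}

\subsection{Energy estimates}

We now assume \eqref{small} and $\phi,\na\phi\in L^3$. Set
\[
\CD_0=\|u^\perp\|^2+\|a\|^2+\|b\|_*^2+\|c\|_*^2,\qquad
\CD=\CD_0+\|w^{1/2}u^\perp\|^2,\qquad q=\tfrac12|J^\flat|^2.
\]
By \eqref{star}, multiplication by $n^{\pm1}$ is bounded for $\|\cdot\|_*$. Also
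$\|\na E\|=\|\rho\|$. Thus
\[
\CD_0\sim\|\{\FI-\FP_1\}u\|^2+\|\FP_1u\|_*^2,\qquad \|u\|_*^2+\|E\|_*^2\le C\CD_0.
\]

\begin{lemma}\label{l.en}
There is a functional $I$ with $|I|\le C\CD_0$ such that, if $\kappa>0$ and then $\de_1$
are small enough,
\[
\CE=\|n^{-1/2}u\|^2+\|E\|^2-2\int cq\,dx+\kappa I
\]
satisfies $\CE\sim\|u\|_\CH^2$ and
\begin{equation}\label{en}
\frac d{dt}\CE+\la\CD\le0.
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may assume $\|u(t)\|_\CH\le\de_*:=\de_1^{1/2}$, since \eqref{en} then
returns the better bound $C\de_1$. So $|u|_2$ and $E$ are $O(\de_*)$ in
$L^3\cap L^\infty$. From \eqref{star}, \eqref{GY} and \eqref{mom},
\begin{equation}\label{dt}
\begin{gathered}
\|\CR\|_{H^{-1}}\le C\|u^\perp\|+C\de_*\CD_0^{1/2},\qquad
\|\pa_ta\|_{H^{-1}}\le C\|b\|_*,\\
\|\pa_tb-E\|_{H^{-1}}+\|\pa_tc\|_{H^{-1}}\le C\CD_0^{1/2}.
\end{gathered}
\end{equation}

\noindent{\it Estimate on $b$ and $c$.} Let $G=(1-\De)^{-1}$ and
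$I_1=\int(A:\na Gb+B\cdot\na Gc)\,dx$. By Plancherel's theorem,
\[
\sum_{ij}\int\big(\pa_ib_j+\pa_jb_i-\tfrac23\de_{ij}\na\cdot b\big)\pa_iGb_j\,dx
\ge\|b\|_*^2.
\]
The last two equations in \eqref{mom}, together with \eqref{dt} and
$\|\na GE\|\le\|\rho\|$, give
\[
\frac{dI_1}{dt}+\frac12(\|b\|_*^2+\|c\|_*^2)
\le C\|\CR\|_{H^{-1}}^2+C\|u^\perp\|\CD_0^{1/2}.
\]

\noindent{\it Estimate on $a$.} Let $g=(n-\De)a=-\na\cdot(\na a-E)$ and
$I_2=\int b\cdot\na G^2g\,dx$. Since $n-\De:H^2\to L^2$ is an isomorphism, duality gives
$\|Gg\|\sim\|a\|$. In the derivative of $I_2$, the term $\na a-E$ contributes
$-\|Gg\|^2$. The term containing $\pa_tg$ is at most
$C\|b\|_*\|\pa_ta\|_{H^{-1}}$, and $\|c\na\phi\|\le C\|c\|_*$. Hence
\[
\frac{dI_2}{dt}+\la\|a\|^2\le C\big(\|b\|_*^2+\|c\|_*^2+\|\CR\|_{H^{-1}}^2\big).
\]
For small $\kappa_1$, the functional $I=I_1+\kappa_1I_2$ thus satisfies $|I|\le C\CD_0$
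and
\begin{equation}\label{free}
\frac{dI}{dt}+\la\CD_0\le C\|u^\perp\|^2.
\end{equation}

\noindent{\it The cubic terms.} By \eqref{Gest} and \eqref{star},
$\|w^{-1/2}\Ga(u,u)\|\le C\de_*\CD^{1/2}$. Moreover
$\frac12\iint n^{-1}E\cdot\xi(\FP u)^2=\int(a+c)E\cdot J$. So the right side of
\eqref{basic} is $\int cE\cdot J+O(\de_*\CD)$. By \eqref{cons} and \eqref{star},
$\|E-\pa_tJ^\flat\|\le C\CD_0^{1/2}$. Consequently
\[
\varrho:=E\cdot J-\pa_tq=E\cdot(J-J^\flat)+J^\flat\cdot(E-\pa_tJ^\flat)
\]
and $q$ obey
\begin{equation}\label{q}
\|c\varrho\|_{L^1}\le C\de_*\CD_0,\qquad \|q\|_{H^1}\le C\de_*\CD_0^{1/2},\qquad
\|\varrho\|_{L^1}+\|\na q\|_{L^1}\le C\|u\|_\CH\CD_0^{1/2}.
\end{equation}
With \eqref{dt}, this shows that $\int cE\cdot J=\frac d{dt}\int cq+O(\de_*\CD_0)$.
Add $\kappa$ times \eqref{free} to twice \eqref{basic} to obtain \eqref{en}.
\end{proof}

\subsection{Time decay of energy and of high-order energy}

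From now on the hypotheses of Proposition \ref{p.main} hold, so $0<\al<1/4$. The term
$E\cdot J$ in the energy balance is critical for the rate $t^{-1/4}$. To remove it, put
$\chi=\frac13(|\xi|^2-3)\sM$ and $v=u-q\chi$. Since
$\FP\CG=\rho E\cdot\xi\sM+(E\cdot J)\chi$, equation \eqref{eq} becomes
\begin{equation}\label{veq}
\pa_tv=\FB v+G_1+G_2+\CG^\perp,
\end{equation}
where
\[
G_1=(n-1)(\FL u+E\cdot\xi\sM)-\na\phi\cdot\tn u,\qquad
G_2=\rho E\cdot\xi\sM+(\varrho-\xi\cdot\na q)\chi.
\]
None of the three sources has a $\FP_0$ component. For $|k|\le1$ let
\[
S(t,k)=|\hat G_1|_{Y'}+|\hat G_2|_{Y'}+|k|\,|\hat\CG|_{Y'}.
\]

\begin{lemma}\label{l.S}
For $|k|\le1$,
\begin{equation}\label{duh}
\big|\FP\hat v(t)-\FP e^{t\hat\FB}\hat u_0\big|_k\le Ce^{-\la|k|^2t}\|u_0\|^2
+C\int_0^te^{-\la|k|^2(t-\tau)}S(\tau,k)\,d\tau.
\end{equation}
With $1/m=5/6-1/r$ and norms taken over $|k|\le1$,
\begin{equation}\label{S}
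\|S\|_{L^\infty}\le C\CE^{1/4-\al}\CD_0^{1/4+\al},\qquad \|S\|_{L^m}\le C\CD_0^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Take the $(\cdot,\cdot)_k$ product of \eqref{veq} with
$\psi=e^{(t-\tau)\hat\FB(-k)}h$, where $h\in\CN$ and $|h|_k=1$, and integrate in $\tau$.
By Lemma \ref{l.flat}, $|\psi|_Y$ and $|k|^{-1}|\psi^\perp|_Y$ are at most
$Ce^{-\la|k|^2(t-\tau)}$. Also $|\hat q(0,k)|\le C\|u_0\|^2$. This proves \eqref{duh}.

By \eqref{GY}, $|G_1|_{Y'}\le CV(|u|_2+|E|)$ with $V=|\phi|+|\na\phi|\in L^r\cap L^\infty$.
Split $g=(u,E)$ into $g^\flat$ and $g-g^\flat$. We have
\[
\|g-g^\flat\|+\|g^\flat\|_{L^6}\le C\CD_0^{1/2},\qquad
\|g^\flat\|_{L^{r'}}\le\|g^\flat\|^{1/2-2\al}\|g^\flat\|_{L^6}^{1/2+2\al}.
\]
H\"older's inequality bounds $G_1$ in $L^1_xY'$ and in $L^{m'}_xY'$ by the two right
sides in \eqref{S}, and the Hausdorff-Young inequality applies.

By \eqref{q}, $|\hat G_2|_{Y'}\le C\CE^{1/2}\CD_0^{1/2}$. Finally, \eqref{GY} bounds
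$|\hat\CG|_{Y'}$ by $C\,|\hat g|*|\hat g|$. For $|k|\le1$ we have
$|k|\le\min(1,|k'|)+\min(1,|k-k'|)$, so
\[
|k|\,|\hat\CG|_{Y'}\le C\|g\|\|g\|_*\le C\CE^{1/2}\CD_0^{1/2}.
\]
Since $\CD_0\le C\CE\le C$, these two terms also satisfy \eqref{S}.
\end{proof}

For $R\ge1$ put $v^L=\Pi_R\FP v$, $v^H=v-v^L$ and $\ell=\|\na_xv^L\|_\CH$. In what
follows $C$ and $\la$ do not depend on $R$.

\begin{lemma}\label{l.high}
If $\kappa$ and $\de_1$ are small enough, independently of $R$, then
$\|v^H\|_\CH\le CR\CD_0^{1/2}$ and
\begin{equation}\label{high}
\CD_0(t)+\int_0^te^{-\la(t-\tau)/R^2}\CD\,d\tau\le Ce^{-\la t/R^2}\CE(0)+C\ell(t)^2
+C\int_0^te^{-\la(t-\tau)/R^2}\ell^2\,d\tau.
\end{equation}
\end{lemma}

\begin{proof}
The definitions and \eqref{q} give
\[
\ell^2+R^{-2}\|v^H\|_\CH^2\le C\CD_0,\qquad \CD_0\le C(\|v^H\|_\CH^2+\ell^2).
\]
Let $\CE^h=\CE-\|v^L\|_\CH^2$, and let $E^H$ be the field of $v^H$. As
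$\langle u,\chi\rangle=nc$, we can write
\[
\CE^h=\|n^{-1/2}v^H\|^2+\|E^H\|^2+\iint(n^{-1}-1)v^L(v^L+2v^H)
+\kappa I-|\chi|_2^2\|n^{-1/2}q\|^2.
\]
Because $\phi\in L^{3/2}\cap L^3$ and $\|v^L\|_{L^6_x}\le C\ell$, the integral is
$O(\ell^2+\ell\|v^H\|)$. The last two terms are $O((\kappa+\de_1)\CD_0)$. Hence
\begin{equation}\label{Eh}
\la\CD_0-C\ell^2\le\CE^h\le CR^2\CD_0.
\end{equation}
Next, take the $\CH$ product of \eqref{veq} with $v^L$. The terms $\FB v^L$ and
$\CG^\perp$ contribute nothing, and $\FB u^\perp$ contributes $O(\|u^\perp\|\ell)$. The
contribution of $G_1+G_2$ is at most
\[
C\big\||k|^{-1}S\big\|_{L^2(|k|\le1)}\,\ell\le C\|S\|_{L^m}\,\ell,
\]
since $1/2-1/m>1/3$. With \eqref{en} and \eqref{S} we get
$\frac d{dt}\CE^h+\la\CD\le C\ell^2$. The upper bound in \eqref{Eh} turns this into
\[
\frac d{dt}\CE^h+\la R^{-2}\CE^h+\la\CD\le C\ell^2.
\]
Integrate, and use $\CE^h(0)\le\CE(0)$ and the lower bound in \eqref{Eh}.
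\end{proof}

\begin{proof}[Proof of Proposition \ref{p.main}]
Write $N=N_\si\ge\|u_0\|_\CH$. Applying Lemma \ref{l.flat} on $[t/2,t]$, we find
\begin{equation}\label{linD}
\|\na_x\Pi_R\FP e^{t\FB}u_0\|_\CH+\|(\FI-\Pi_R\FP)e^{t\FB}u_0\|_\CH
\le C_RN(1+t)^{-\si-1/2}.
\end{equation}
Suppose that, for some $\be\in[0,\si]$,
\begin{equation}\label{ind}
\CE(t)^{1/2}\le CN(1+t)^{-\be}.
\end{equation}
This holds for $\be=0$ by \eqref{en}. Put
\[
\be_1=\min\{3/4,\be+\al/2\},\qquad \be_2=\min\{\si,\be_1\},\qquad \ga=\be_2+1/2.
\]
By \eqref{S}, \eqref{en} and H\"older's inequality,
$\int_T^{2T}\|S\|_{L^\infty}\le C\CE(T)^{1/2}T^{3/4-\al}$. Summing over dyadic $T$ gives
$\int_0^t\|S\|_{L^\infty}\le CN(1+t)^{3/4-\be_1}$.

Now multiply \eqref{duh} by $|k|^j$, $j=0,1$, and take the $L^2$ norm over $|k|\le1/R$.
Use the $L^\infty$ bound on $S$ for $\tau<t/2$ and the $L^m$ bound for $\tau>t/2$. Since
$\frac32(\frac12-\frac1m)=\frac12+\al$, we obtain
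\begin{equation}\label{low}
\big\|\na_x^j(v^L-\Pi_R\FP e^{t\FB}u_0)\big\|_\CH\le CN(1+t)^{-\be_1-j/2}
+C\int_{t/2}^t\frac{\CD_0(\tau)^{1/2}\,d\tau}{(R^2+t-\tau)^{(1+j)/2+\al}}.
\end{equation}

Fix $T$ and let $\mathcal M=\sup_{t\le T}(R^2+t)^\ga\ell(t)$, which is finite. By
\eqref{high} and the Cauchy-Schwarz inequality, for $t\le T$,
\[
\int_{(t-R^2)_+}^t\CD_0^{1/2}d\tau\le R^2(C_RN+C\mathcal M)(R^2+t)^{-\ga}.
\]
Cover $[t/2,t]$ by intervals of length $R^2$ ending at the points $t-iR^2$. Since
\[
\sum_{i\ge0}R^2\big(R^2(1+i)\big)^{-1-\al}\le CR^{-2\al},
\]
inequality \eqref{low} with $j=1$ and \eqref{linD} yield
\[
\mathcal M\le C_RN+CR^{-2\al}\mathcal M.
\]
The factor $R^{-2\al}$ takes the place of smallness of the background. Fix $R$ so large
that $CR^{-2\al}\le1/2$. Then $\mathcal M\le CN$ for all $T$, and \eqref{high} gives
\begin{equation}\label{Dfin}
\CD_0(t)^{1/2}\le CN(1+t)^{-\be_2-1/2}.
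\end{equation}
Insert this in \eqref{low} with $j=0$. Using \eqref{linD} and
$\|u-v^L\|_\CH\le C\CD_0^{1/2}$, we arrive at
\begin{equation}\label{dif}
\|u(t)-e^{t\FB}u_0\|_\CH\le CN(1+t)^{-\min\{\be_1,\,\be_2+\al\}}.
\end{equation}
In particular \eqref{ind} holds with $\be_2$ in place of $\be$. After finitely many
steps we reach $\be=\si$. For this value, \eqref{dif} and \eqref{Dfin} are \eqref{m1}
and \eqref{m2}.
\end{proof}

\section{Counterexamples}\label{s.neg}

In each example we prescribe $\phi$ and define $\bar\rho=e^\phi-\De\phi$. The data are
bounded by $\ve\sM$ with $\ve$ small, so that $f_0\ge0$. We fix a smooth radial
$\zeta\ge0$, equal to $1$ on $|x|\le1$ and to $0$ on $|x|\ge2$.

\subsection{Growth of derivatives}

\begin{proof}[Proof of Theorem \ref{t.neg}(i)]
Let
\[
\phi=\eta(x_1^2-x_2^2)\sum_{j=1}^m\zeta(2^jx).
\]
The Laplacians of the summands are uniformly bounded and live on disjoint annuli, so
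$\|\bar\rho-1\|_\infty\le C\eta$ uniformly in $m$. Near the origin,
$\phi=\frac12\La^2(x_1^2-x_2^2)$ with $\La^2=2\eta m$. Choose $m$ so that
$\La>\nu(0)+1$. Near the fixed point $(x,\xi)=0$, the phase
$\vartheta=e^{\La t}(\xi_1-\La x_1)$ is constant along the flow of $(\xi,\na\phi)$.

Fix $T$, and let $g$ solve
\[
(\pa_t+\xi\cdot\na_x+\na\phi\cdot\na_\xi)g=(n\nu-\tfrac12\xi\cdot\na\phi)g,\qquad
g(0)=g_0\in C_c^\infty,\quad\|g_0\|=1.
\]
Take the support of $g_0$ so small that $g$ stays near the fixed point up to time $T$,
and that $\|g(T)\|\le e^{(\nu(0)+1)T}$. Given $\de'>0$, let
\[
\ve_j=\de'j^{-N},\qquad u_0=\ve_jg_0\cos(j\vartheta(0)),\qquad \Psi_j=ge^{ij\vartheta}.
\]
For large $j$ we have $\|u_0\|_{H^N\cap Z_1}\le C\de'$, with $C$ independent of $T$.
Also $\|u_0\|_X\to0$, so Theorem \ref{t.stab} applies, and \eqref{finite} gives
$\|u\|_\CH=O(\ve_j)$ on $[0,T]$. By \eqref{eq},
\[
\frac d{dt}\iint u\Psi_j=\iint(nKu+nE\cdot\xi\sM+\CG)\Psi_j.
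\]
For each $(t,x)$, $\Psi_j$ tends weakly to $0$ in $L^2_\xi$. As $K$ is compact and
symmetric, the first two terms are $o(\ve_j)$ after integration in time. The third is
$O(j\ve_j^2)=o(\ve_j)$ by \eqref{GY}. Thus $\iint u(T)\Psi_j(T)=\ve_j(\frac12+o(1))$. On
the other hand, $j^N\|\Psi_j(T)\|_{H^{-N}}\le Ce^{-N\La T}\|g(T)\|$ for large $j$. Hence
\[
\liminf_{j\to\infty}\|u(T)\|_{H^N}\ge C^{-1}\de'e^{(N\La-\nu(0)-1)T},
\]
which exceeds $1$ when $T$ is large.
\end{proof}

\subsection{Escape of energy along a cone}

The remaining two examples use one identity. For a test potential $\psi(t,x)$, put
$\Theta=\int(J\cdot\na\psi+E\cdot\na\pa_t\psi)\,dx$. By \eqref{cons},
\begin{equation}\label{Theta}
\frac{d\Theta}{dt}=\int\Big(E\cdot(n\na\psi+\na\pa_t^2\psi)
+\rho(\na\phi+E)\cdot\na\psi+\Sigma:\na^2\psi\Big)dx.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.neg}(ii)]
{\it Step 1: modes on a cone.} Let $\mathcal C$ be a circular cone with vertex $0$,
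other than a half-space, and let $n_0=1+\eta\mathbf 1_{\mathcal C}$ with $\eta>0$ small.
The cone divides $S^2$ into caps $\Omega_+\subset\mathcal C$ and $\Omega_-$, with
Dirichlet Laplacians $\De_\pm$. For $\tau\in\R$ and $z=\tau^2+1/4$, let $Y_\tau>0$ solve
$\De_{S^2}Y=zY$ in each cap, with $Y=1$ on their common boundary. Its flux out of
$\Omega_\pm$ is
\[
\La_\pm(z)=z\int_{\Omega_\pm}Y_\tau
=z|\Omega_\pm|-z^2\int_{\Omega_\pm}(z-\De_\pm)^{-1}1>0.
\]
The function $v_\tau=|x|^{-1/2+i\tau}Y_\tau(x/|x|)$ is continuous for $x\ne0$ and
harmonic off $\pa\mathcal C$. By axial symmetry it satisfies the transmission condition,
and it has no flux through the vertex. Thus
\[
\na\cdot\big((n_0-\om(\tau)^2)\na v_\tau\big)=0\ \text{ in }\R^3,\qquad
\om(\tau)^2=1+\frac{\eta\La_+}{\La_++\La_-}.
\]
The functions $\La_\pm$ are meromorphic in $z$. Their rightmost poles are the top
eigenvalues of $\De_\pm$, and these differ. So $\om>0$ is not constant. Being even and
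analytic, it satisfies $\om'\le-2c<0$ on some interval. For a nonzero smooth
$\be\ge0$ compactly supported in that interval, set
\[
\varphi(t,x)={\rm Re}\int\be(\tau)e^{i\om(\tau)t}v_\tau(x)\,d\tau,
\]
normalized by $\|\na\varphi(0)\|=1$. Then
\begin{equation}\label{cold}
\na\cdot(n_0\na\varphi+\na\pa_t^2\varphi)=0.
\end{equation}

\noindent{\it Step 2: the wave moves outward.} Off $\pa\mathcal C$, for $m=1,2$ and
$j\le2$, the quantity $|x|^{m+1/2}\na^m\pa_t^j\varphi$ is an oscillatory integral with
phase $\tau\ln|x|+\om(\tau)t$. Its amplitude is smooth in $\tau$, uniformly in $x/|x|$.
By Plancherel's theorem, its norm in $L^2(d|x|/|x|)$ along each ray is bounded uniformly
in $t$. Integration by parts in $\tau$ shows that the part $|x|\le8e^{ct}$ has norm
$O((1+t)^{-2})$. For $0<d\le1$ put
\[
e_d(t)=\sum_{Z=\na\varphi,\,\na\pa_t^2\varphi}\Big(\sup_{|y|\le d}\|Z(\cdot+y)-Z\|
+\|Z\|_{L^2({\rm dist}(x,\pa\mathcal C)\le2d)}\Big).
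\]
The region $|x|\le4e^{ct}$ contributes $O((1+t)^{-2})$. Outside it, the layer around
$\pa\mathcal C$ lies in a solid angle $O(e^{-ct})$ and contributes $O(e^{-ct/2})$. Off
the layer, the differences are $O(e^{-ct})$ by the bound on $\na Z$. So
$e_d(t)\le C(1+t)^{-2}$, and $e_d(t)\to0$ as $d\to0$ for each $t$. Therefore
\begin{equation}\label{ed}
\int_0^\infty e_d(t)\,dt\longrightarrow0\qquad(d\to0).
\end{equation}

\noindent{\it Step 3: the solution follows the wave.} Let $\zeta_0$ be a mollifier
supported in the unit ball, and put
\[
\phi_\eta=\ln(n_0*\zeta_0),\qquad \varphi_L=L^{-1/2}\varphi(t,x/L),\qquad
\psi=\varphi_L*\zeta_0.
\]
Then $\|\phi_\eta\|_{C^m}\le C_m\eta$, and $\varphi_L$ also satisfies \eqref{cold}. For
large $L$ there is $J_0\in C_c^\infty$ with $\|J_0\|=1$ and
$\int J_0\cdot\na\psi(0)\ge1/2$. Let $U=J_0\cdot\xi\,g(\xi)$, where $g\in C_c^\infty$ is a
fixed radial function with $\int\xi_1^2\sM g=1$. The data $u_0=\ve U$ have
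$\rho_0\equiv0$ and $\Theta(0)\ge\ve/2$.

Let $\phi$ be any potential with $\|\phi\|_{W^{2,\infty}}\le1$ that equals $\phi_\eta$ on
$|x|\le R$. Since $E$ is a gradient, \eqref{cold} allows us to subtract
$n_0\na\varphi_L+\na\pa_t^2\varphi_L$ in the first term of \eqref{Theta}. For
$|x|\le R$, both $n-n_0$ and $\na\phi$ vanish outside the unit layer around
$\pa\mathcal C$. Moreover $\|\na^2\psi\|\le Ce_{1/L}$, because $\int\na\zeta_0=0$. Hence
\[
\Big|\frac{d\Theta}{dt}\Big|\le C\|u\|_\CH\Big(e_{1/L}(t)
+\|\na\varphi_L(t)\|_{L^2(|x|>R)}+\|E\|_{L^\infty}\|\na\psi\|\Big),
\]
with an absolute constant $C$. First fix $L$, using \eqref{ed}. Then, given $T$, take
$R=R(\eta,T)$ large and finally $\ve$ small. By \eqref{stab} and \eqref{finite}, we get
$\Theta\ge\ve/4$ on $[0,T+1]$.

Now average $\Theta$ against a smooth bump in $t$ supported in $(T,T+1)$. Replace $E$ in
it by $n^{-1}(\pa_tJ+\na\cdot\Sigma-\rho(\na\phi+E))$, and integrate by parts. The norms
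of $\na\psi$, $\na\pa_t\psi$ and $\na\pa_t^2\psi$ in $H^1$ are bounded uniformly in $t$.
It follows that
\begin{equation}\label{nodec}
\sup_{T\le t\le T+1}\|u(t)\|\ge c_\eta\ve,
\end{equation}
where $c_\eta>0$ and the profile $U=U_\eta$ do not depend on $T$.

\smallskip\noindent{\it Step 4: gluing.} Take small numbers $\eta_j\to0$. Choose $T_j$
so that
\[
j\,h(t)\|U_{\eta_j}\|_{H^j\cap Z_1}<c_{\eta_j}\qquad(t\ge T_j),
\]
and let $R_j=R(\eta_j,T_j)\ge1$. Put
\[
\phi(x)=\sum_j\zeta\big((x-x_j)/R_j\big)\,\phi_{\eta_j}(x-x_j),
\]
with points $x_j\to\infty$ that make the supports disjoint. Then $\bar\rho\to1$ and
$\|\bar\rho-1\|_{C^m}\le C_m\max_j\eta_j$. By \eqref{nodec}, the data
$\ve U_{\eta_j}(x-x_j,\xi)$ violate the estimate in (ii) for $j\ge\max\{C,N\}$ and all
small $\ve$.
\end{proof}

\subsection{The exponent $3/2$}

\begin{proof}[Proof of Theorem \ref{t.neg}(iii)]
We may assume $r\le3$. Take $3/r<\theta<2$, $L_j=2^j$ and
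\[
\phi=\sum_{j\ge j_0}L_j^{-\theta}\zeta\big((x-x_j)/L_j\big),
\]
with disjoint supports and $j_0$ large. Then $\phi\in W^{2,r}\cap W^{2,\infty}$ and
$\bar\rho>0$. On the ball $|x-x_j|\le L_j$, $n$ equals a constant $\om_j^2$, and
$\om_j-1\sim L_j^{-\theta}$. Let $\varphi_j$ be a fixed bump function, rescaled to this
ball and normalized by $\|\na\varphi_j\|=1$. Take $u_0=\ve\De\varphi_j\sM$, so that
$E_0=\ve\na\varphi_j$, $J_0=0$ and $c(0)=0$.

Use \eqref{Theta} with $\psi=\om_j^{-1}\sin(\om_j(t-T))\varphi_j$. The first term and
the term with $\na\phi$ vanish. Recall that $\Sigma=(\rho+nc)I+nA$. The parts $\rho$ and
$A$ contribute $O(L_j^{-1}\CD_0^{1/2})$. In the part $c$, integrate by parts in time and
use \eqref{dt}. Lemma \ref{l.en} applies because $\phi,\na\phi\in L^3$, and it gives
$\int_0^T\CD_0^{1/2}\le C\ve T^{1/2}$. Therefore
\[
\int E(T)\cdot\na\varphi_j\,dx=\ve\cos(\om_jT)+O\big(\ve T^{1/2}L_j^{-1}+\ve^2T\big).
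\]
The same computation applies to $e^{t\FB}u_0$, with $1$ in place of $\om_j$. Choose
$T=T_j\in2\pi\mathbb N$ within $2\pi$ of $\pi/(\om_j-1)$. Then $\cos T_j=1$,
$\cos(\om_jT_j)\to-1$ and $T_j^{1/2}/L_j\to0$. For large $j$ and small $\ve$,
\[
\|u(T_j)-e^{T_j\FB}u_0\|_\CH\ge\ve\ge\la\|u_0\|_\CH,
\]
while $T_j\to\infty$.
\end{proof}

\section{Appendix}

\begin{proposition}[stationary solutions]\label{p.stat}
If $\bar\rho$ is bounded and uniformly H\"older continuous with $\inf\bar\rho>0$, then
\eqref{stat} has a solution $\phi\in W^{2,\infty}$. If also $\bar\rho-1\in L^r$, then
$\phi,\na\phi\in L^r$.
\end{proposition}

\begin{proof}
The constants $\ln\inf\bar\rho$ and $\ln\sup\bar\rho$ are a subsolution and a
supersolution. Monotone iteration gives a solution between them, and the Schauder
estimates give $\phi\in W^{2,\infty}$. Write the equation as
$(-\De+V)\phi=\bar\rho-1$, where $V=(e^\phi-1)/\phi\ge\la$. By the maximum principle,
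$|\phi|\le(\la-\De)^{-1}|\bar\rho-1|\in L^r$. So $(1-\De)\phi\in L^r$. The kernel of
$\na(1-\De)^{-1}$ is integrable, and hence $\na\phi\in L^r$.
\end{proof}

\begin{proposition}[local solutions]\label{p.loc}
Let $\phi\in W^{2,\infty}$ and $p\ge p_0$. There are $\de_2,T_0,C>0$ with the following
property. If $f_0\ge0$, $u_0\in\CH$, $w^2u_0\in W^{1,p}$ and $\|u_0\|_X\le\de_2$, then
\eqref{eq} has a unique solution on $[0,T_0]$ with $u\in C_tX$ and
$w^2u\in L^\infty_tW^{1,p}$. It satisfies $f\ge0$ and $\sup_t\|u\|_X\le C\|u_0\|_X$.
\end{proposition}

\begin{proof}
Starting from $u^0=0$, solve along characteristics
\[
\big(\pa_t+\xi\cdot\na_x+(\na\phi+E^j)\cdot\tn-n\FL\big)u^{j+1}
=nE^j\cdot\xi\sM+\Ga(u^j,u^j),\qquad u^{j+1}(0)=u_0.
\]
The scheme conserves mass, so $\pa_tE^{j+1}=-\na\De^{-1}\na\cdot J^{j+1}$. This controls
$E^{j+1}$ in $L^2$ and in $L^p$. Let
\[
\mathcal A_j=\|u^j\|_{L^\infty_tX}+\|u^j\|_{L^p_tX_{2+1/p}},\qquad
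\mathcal B_j=\|w^2u^j\|_{L^\infty_tW^{1,p}}+\|w^{2+1/p}u^j\|_{L^p_tW^{1,p}}.
\]
Lemmas \ref{l.col} and \ref{l.tr} give
\[
\mathcal A_{j+1}\le C\|u_0\|_X+CT_0^{1/p}(\mathcal A_j+\mathcal A_{j+1})+C\mathcal A_j^2.
\]
Next differentiate the equation for $Wu^{j+1}$ in the proof of Lemma \ref{l.tr}, and
estimate it in $L^p$. The gradient of $V$ is bounded, $|\na\mu|\le Cw$, and in
$\na\Ga$ the undifferentiated factor is estimated as in \eqref{GX}. Thus
\[
\mathcal B_{j+1}\le C\|w^2u_0\|_{W^{1,p}}+C\mathcal A_j
+C(T_0^{1/p}+\mathcal A_j)(\mathcal B_j+\mathcal B_{j+1}).
\]
For $T_0$ and $\de_2$ small, $\mathcal A_j\le C\|u_0\|_X$ and $\mathcal B_j$ stays
bounded.

Let $d^j=u^{j+1}-u^j$. Since
\[
\|w^{-1/2}(E^j-E^{j-1})\cdot\tn u^j\|\le C\|E^j-E^{j-1}\|_{H^1}\|w^2u^j\|_{W^{1,p}},
\]
the $L^2$ estimate with weight $1/n$, \eqref{Gest} and \eqref{emb} yield
\[
\frac d{dt}\big(\|n^{-1/2}d^j\|^2+\|E^{j+1}-E^j\|^2\big)+\la\|w^{1/2}d^j\|^2
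\le C_1\big(\|d^j\|_\CH^2+\|d^{j-1}\|_\CH^2\big)+C\de_2^2\|w^{1/2}d^{j-1}\|^2.
\]
Here $C_1$ depends on $\sup_j\mathcal B_j$. The first iterate satisfies a similar
estimate in terms of $\|u_0\|_\CH$. With a weight $e^{-C_2t}$ and $C_2$ large, the
iteration is a contraction on all of $[0,T_0]$. The limit is a solution with the stated
bounds, and the same difference estimate gives uniqueness. The transport equation gives
$w^2u\in C_tL^p$, and interpolation with the $W^{1,p}$ bound gives $u\in C_tX$.

Finally let $g=\max(-f,0)/\sM$, so that $0\le g\le|u|$ and $g(0)=0$. Let $\Ga_+$ be the
gain part of $\Ga$. The collision frequency of $f$ is at least $n\nu-C\de_2w$, so
\[
\big(\pa_t+\xi\cdot\na_x+(\na\phi+E)\cdot\tn+n\nu-C\de_2w\big)g
\le\Ga_+(g,n\sM+|u|)+\Ga_+(n\sM+|u|,g).
\]
Multiply by $g/n$ and use Lemma \ref{l.col}. This gives
$\frac d{dt}\|n^{-1/2}g\|^2\le C\|g\|^2$, and hence $g=0$.
\end{proof}

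\end{document}
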